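\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\RT}{\operatorname{Re}}
\newcommand{\IT}{\operatorname{Im}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Global continua for the Lugiato-Lefever equation]{A short proof of global continuation for the Lugiato-Lefever equation with two-mode pumping}
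\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Traveling waves in a ring resonator with two pumped modes are $2\pi$-periodic solutions of $-du''+\iu\omega u'+(\zeta-\iu)u-|u|^2u+\iu f_0+\iu f_1e(s)=0$. Gasmi, Jahnke, Kirn and Reichel showed that such solutions always exist, and that a non-degenerate constant solution at $f_1=0$ lies on a continuum which reaches every $f_1>0$ or comes back to $f_1=0$ at another point. We give short proofs of these theorems and of their counterpart for non-constant solutions. The a-priori bound comes from one interpolation inequality, and the global alternative from one application of Schauder's fixed point theorem. No degree theory, bifurcation theorem or spectral perturbation theory is used. The forcing needs only to be square-integrable, and two hypotheses in the non-constant case are removed.
\end{abstract}

\maketitle

\section{Introduction}

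Kerr frequency combs in optical ring resonators are commonly modeled by the Lugiato-Lefever equation \cite{LL}. If the modes with indices $0$ and $k_1\in\N$ are pumped at the same time, cf.~\cite{GJKR,Taheri}, the field $a(\tau,x)$ is $2\pi$-periodic in $x$ and obeys
$$
\iu a_\tau=(\zeta-\iu)a-da_{xx}-|a|^2a+\iu f_0+\iu f_1\eu^{\iu(k_1x-\nu_1\tau)}.
$$
Here $d\neq0$ is the dispersion, $\zeta$ and $\nu_1$ are determined by the detunings, and $f_0,f_1\in\R$ are the pump amplitudes. With $\omega=\nu_1/k_1$ and $s=x-\omega\tau$, the ansatz $a(\tau,x)=u(s)$ leads to
\begin{equation}\label{LLE}
-du''+\iu\omega u'+(\zeta-\iu)u-|u|^2u+\iu f(s)=0,\qquad u\ 2\pi\text{-periodic},
\end{equation}
where $f=f_0+f_1e$ and $e(s)=\eu^{\iu k_1s}$. Below, $e$ may be any $2\pi$-periodic function which is square-integrable over a period.

For $f_1=\omega=0$, a-priori bounds and global bifurcation results are due to Mandel and Reichel \cite{MR}. Existence for non-constant $f$ and global continuation in $f_1$ were established by Gasmi, Jahnke, Kirn and Reichel \cite{GJKR}. Later work treats local continuation in a reduced model \cite{BPR} and pulses near the undamped limit \cite{BdR}. In this note we reprove the existence theorem and both continuation theorems of \cite{GJKR}. The argument is simpler in three places.
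\begin{itemize}
\item In \cite{GJKR} the bound for $u'$ is found by differentiating \eqref{LLE} and estimating a flux pointwise, under the assumption $f\in H^2(0,2\pi)$. We keep only the first step of \cite{GJKR,MR}, which is $\|u\|_2\le\|f\|_2$, and pass directly to $H^2$ by interpolation. Interpolation of this kind is standard for the time-dependent equation, cf.~\cite{Ghidaglia}.
\item The global alternative is a classical consequence of degree theory \cite{LS,Rabinowitz} and is quoted as such in \cite{GJKR}. We prove it directly from Schauder's theorem with two cut-off functions. One damps the nonlinear map, as in Granas' topological transversality \cite{GD}. The other selects the parameter, an idea which is close to the index-free proof of Browder's theorem by Solan and Solan \cite{SS}.
\item For non-constant starting solutions, \cite{GJKR} applies the Crandall-Rabinowitz theorem and then follows the critical eigenvalue along the branch. We use the coordinates of \cite{GJKR} together with the rescaling which underlies the proof in \cite{CR}. The implicit function theorem then gives the branch, and the chain rule shows that the linearization along it is invertible.
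\end{itemize}

Section~\ref{sec:results} contains the statements. They are proved in Section~\ref{sec:bound} (a-priori bound), Section~\ref{sec:existence} (existence) and Section~\ref{sec:continuation} (continuation).

\section{Main results}\label{sec:results}

We prove the following three results. References to \cite{GJKR} use the numbering of the arXiv version, where $f$ and $e$ are required to lie in $H^2(0,2\pi)$.
\begin{itemize}
\item Theorem~\ref{thm:existence} on solvability contains \cite[Theorem 1]{GJKR}.
\item Theorem~\ref{thm:trivial} on continua through constant solutions is the central result and contains \cite[Theorem 6]{GJKR}.
\item Theorem~\ref{thm:nontrivial} on continua through non-constant solutions contains \cite[Theorem 9]{GJKR}.
\end{itemize}

Throughout, $d\in\R\setminus\{0\}$ and $\zeta,\omega,f_0\in\R$ are arbitrary but fixed. Functions are complex valued and extended $2\pi$-periodically, and function spaces are regarded as real vector spaces. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(0,2\pi)$ and $\langle v,w\rangle=\RT\int_0^{2\pi}v\overline w\,ds$. Solutions are sought in $X=H^2_{\mathrm{per}}(0,2\pi)$, with norm $\|u\|=(\|u\|_2^2+\|u'\|_2^2+\|u''\|_2^2)^{1/2}$.

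\begin{Theorem}\label{thm:existence}
For every $f\in L^2$ there is a solution $u\in X$ of \eqref{LLE}.
\end{Theorem}

\subsection{Continuation of trivial solutions}

Fix $e\in L^2$. Let $\Sigma$ be the closed set of all $(f_1,u)\in\R\times X$ such that $u$ solves \eqref{LLE} with $f=f_0+f_1e$. For an interval $I$ put $\Sigma_I=\Sigma\cap(I\times X)$, and let $\pr_1(f_1,u)=f_1$. Given $(0,u_0)\in\Sigma$, the \emph{maximal continua} $\cC^+$ and $\cC^-$ are the connected components of $(0,u_0)$ in $\Sigma_{[0,\infty)}$ and in $\Sigma_{(-\infty,0]}$. The linearization of \eqref{LLE} at $u\in X$ is
$$
L_u:X\to L^2,\qquad L_u\varphi=-d\varphi''+\iu\omega\varphi'+(\zeta-\iu-2|u|^2)\varphi-u^2\overline\varphi.
$$

\begin{Definition}
Let $(0,u_0)\in\Sigma$. We call $u_0$ \emph{trivial} if it is constant, and \emph{non-degenerate} if $\ker L_{u_0}=\spann\{u_0'\}$.
\end{Definition}

\begin{Theorem}\label{thm:trivial}
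Let $(0,u_0)\in\Sigma$ with $u_0$ trivial and non-degenerate. Then
\begin{itemize}
\item[(i)] in a neighborhood of $(0,u_0)$, the continuum $\cC^+$ coincides with the graph of a smooth map $f_1\mapsto u(f_1)$, $f_1\ge0$;
\item[(ii)] $\cC^+\cap([0,M]\times X)$ is compact, hence bounded, for each $M>0$.
\end{itemize}
In addition, one or both of the following statements are true:
\begin{itemize}
\item[(a)] $\pr_1(\cC^+)=[0,\infty)$;
\item[(b)] $\cC^+$ contains a point $(0,u_0^+)$ with $u_0^+\neq u_0$.
\end{itemize}
The analogous statements hold for $\cC^-$.
\end{Theorem}

\subsection{Continuation of non-trivial solutions}

Now let $u_0$ be non-trivial and non-degenerate. Its translates $u_\sigma=u_0(\cdot-\sigma)$ form a closed curve $S=\{(0,u_\sigma):\sigma\in\R\}$ in $\Sigma$. Since $L_{u_0}$ is Fredholm of index zero (see Section~\ref{sec:bound}), the orthogonal complement $\ker L_{u_0}^*$ of its range is spanned by one function $\phi_0^*$. The translate $\phi_\sigma^*=\phi_0^*(\cdot-\sigma)$ plays the same role for $L_{u_\sigma}$. Both $u_0$ and $\phi_0^*$ are smooth, because they solve ordinary differential equations with smooth coefficients. Hence so is the function
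\begin{equation}\label{melnikov}
m(\sigma)\coloneqq\IT\int_0^{2\pi}e(s+\sigma)\overline{\phi_0^*(s)}\,ds=-\langle\iu e,\phi_\sigma^*\rangle.
\end{equation}

\begin{Theorem}\label{thm:nontrivial}
Let $(0,u_0)\in\Sigma$ with $u_0$ non-trivial and non-degenerate, and suppose that $m(\sigma_0)=0$ and $m'(\sigma_0)\neq0$. Then
\begin{itemize}
\item[(i)] $\cC^+$ contains a smooth curve $C(t)=(t,u(t))$, $0\le t<\delta$, with $u(0)=u_{\sigma_0}$, and every point of $\Sigma_{[0,\infty)}$ close to $(0,u_{\sigma_0})$ belongs to $S$ or to $C$;
\item[(ii)] $\cC^+\cap([0,M]\times X)$ is compact, hence bounded, for each $M>0$.
\end{itemize}
In addition, there is a connected set $\cC_*^+\subset\cC^+\cap\Sigma_{(0,\infty)}$ whose closure contains $(0,u_{\sigma_0})$ and for which one or both of the following statements are true:
\begin{itemize}
\item[(a)] $\pr_1(\cC_*^+)=(0,\infty)$;
\item[(b)] $\overline{\cC_*^+}$ contains a point $(0,u_0^+)$ with $u_0^+\neq u_{\sigma_0}$.
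\end{itemize}
The analogous statements hold for $\cC^-$.
\end{Theorem}

\begin{Remark}
($\alpha$) We have $m'(\sigma)=\IT\int_0^{2\pi}e'(s+\sigma)\overline{\phi_0^*(s)}\,ds$. So our hypotheses are conditions (7) and (8) of \cite{GJKR}, phrased in terms of a simple zero as in \cite{BPR}. Here $e'$ is the distributional derivative of the periodic function $e$, and it includes a Dirac mass if $e$ jumps. The proof in \cite{GJKR} requires the same reading, since it differentiates an equation on the circle whose right-hand side is $-\iu e$.

\noindent
($\beta$) For the alternative (a), (b), \cite[Theorem 9]{GJKR} further assumes that the eigenvalue zero of $L_{u_0}$ is algebraically simple and that an integral condition, numbered (9) there, is satisfied. Neither assumption is needed here.
\end{Remark}

\section{Proof of the a-priori bound}\label{sec:bound}

The operator $Lu=-du''+\iu\omega u'+(\zeta-\iu)u$ multiplies $\eu^{\iu ks}$, $k\in\Z$, by $dk^2-\omega k+\zeta-\iu$. These numbers are non-zero and grow quadratically, so $L:X\to L^2$ is an isomorphism. Let $c$ be the norm of its inverse.

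We call a continuous map compact if the image of every bounded set is relatively compact. As $X$ embeds compactly into $L^\infty$, the maps $u\mapsto|u|^2u$ and $L_v-L$, for $v\in X$, are compact from $X$ to $L^2$. In particular $L_v$ is Fredholm of index zero, and it is invertible as soon as it is injective or surjective.

\begin{Lemma}\label{lem:bound}
Let $f\in L^2$, $F=\|f\|_2$ and $\lambda\in[0,1]$. If $u\in X$ satisfies $Lu=\lambda(|u|^2u-\iu f)$, then
$$
\|u\|\le 2cF+9c^2F^5.
$$
\end{Lemma}

\begin{proof}
Multiply the equation by $\overline u$ and integrate. The imaginary part reads $\|u\|_2^2=\lambda\langle f,u\rangle$, whence $\|u\|_2\le F$. Comparing $|u|^2$ with its mean value and using $\|u'\|_2^2=-\langle u'',u\rangle\le\|u\|_2\|u\|$, we get
$$
\|u\|_\infty^2\le\tfrac1{2\pi}\|u\|_2^2+2\|u\|_2\|u'\|_2\le3\|u\|_2^{3/2}\|u\|^{1/2}.
$$
Therefore
$$
\|u\|\le c\bigl(\|u\|_\infty^2\|u\|_2+F\bigr)\le3cF^{5/2}\|u\|^{1/2}+cF\le\tfrac12\|u\|+\tfrac92c^2F^5+cF,
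$$
which is the claim.
\end{proof}

\begin{Remark}
The constant $c$ depends on $d$, $\zeta$ and $\omega$. The longer computation in \cite[Section 4]{GJKR} gives $H^1$-bounds independent of $\zeta$ and $\omega$. This uniformity plays no role in the three theorems above. It is used in \cite{GJKR} for separate uniqueness criteria, which we do not reprove.
\end{Remark}

\section{Proof of existence}\label{sec:existence}

We use Schauder's theorem in the following form, cf.~\cite[Corollary 11.2]{GT}.

\begin{Theorem}[Schauder]\label{thm:schauder}
Let $E$ be a non-empty closed convex subset of a Banach space. Every continuous map $E\to E$ with relatively compact range has a fixed point.
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
We follow Schaefer's argument \cite{Schaefer}, on which \cite{GJKR} also relies. The map $\Phi(u)=L^{-1}(|u|^2u-\iu f)$ is compact on $X$. Let $R$ exceed the bound of Lemma~\ref{lem:bound}. By Theorem~\ref{thm:schauder} on the closed ball of radius $R$, there is $u$ with $u=\lambda\Phi(u)$, where $\lambda=R/\max\{R,\|\Phi(u)\|\}$. If $\lambda<1$ then $\|u\|=R$, which the lemma excludes. So $u=\Phi(u)$.
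\end{proof}

\section{Proof of the continuation results}\label{sec:continuation}

From now on we write $t$ for $f_1$. Then $\Sigma$ is the zero set of the smooth map
$$
G:\R\times X\to L^2,\qquad G(t,u)=Lu-|u|^2u+\iu f_0+\iu te,
$$
and $\partial_uG(t,u)=L_u$. Put $Q_v(w)=2v|w|^2+\overline vw^2$. Expanding the cubic term at a point $(t_0,v)\in\Sigma$ gives
\begin{equation}\label{expansion}
G(t,v+w)=L_vw+\iu(t-t_0)e-Q_v(w)-|w|^2w.
\end{equation}
Moreover,
\begin{equation}\label{compact}
\Sigma_I\text{ is compact for every compact interval }I.
\end{equation}
Indeed, $\Sigma_I$ is closed, it is bounded by Lemma~\ref{lem:bound}, and its points satisfy $u=L^{-1}(|u|^2u-\iu f_0-\iu te)$, where the right-hand side is a compact map of $(t,u)$.

We need one elementary fact from point-set topology, cf.~\cite[Chapter I, (9.3)]{Whyburn}.

\begin{Lemma}[Separation]\label{lem:separation}
Let $\cC$ be a connected component of a compact metric space, and let $B$ be a closed subset disjoint from $\cC$. Then the space is the union of two disjoint compact sets $A\supset\cC$ and $A'\supset B$.
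\end{Lemma}

The next proposition gives the global part of both continuation theorems.

\begin{Proposition}\label{prop:global}
Let $(t_0,v)\in\Sigma$ with $L_v$ invertible, and let $\cC$ be the component of $(t_0,v)$ in $\Sigma_{[t_0,\infty)}$. If $\cC$ contains no other point with $t=t_0$, then $\pr_1(\cC)=[t_0,\infty)$.
\end{Proposition}

\begin{proof}
By \eqref{expansion}, a point $(t,u)$ lies in $\Sigma$ if and only if $u=v+K(t,u)$, where $K$ is the compact map defined by
$$
K(t,v+w)=L_v^{-1}\bigl(Q_v(w)+|w|^2w-\iu(t-t_0)e\bigr).
$$
Since $K(t_0,v+w)=O(\|w\|^2)$ as $w\to0$, there is $r>0$ such that
\begin{equation}\label{small}
\|K(t_0,u)\|\le\tfrac12\|u-v\|\qquad\text{if }\|u-v\|<r.
\end{equation}

Suppose the assertion is false. As $\pr_1(\cC)$ is an interval, it then lies in $[t_0,M)$ for some $M$. Thus $\cC$ is a component of the compact set $\Sigma_{[t_0,M]}$, and it misses the closed set
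$$
B=\{(t_0,u):\|u-v\|\ge r\}\cup(\{M\}\times X).
$$
By Lemma~\ref{lem:separation}, $\Sigma_{[t_0,M]}$ is the union of disjoint compact sets $A$ and $A'$ with $(t_0,v)\in A$ and $A\cap B=\emptyset$. On $E=[t_0,M]\times X$ define
$$
\rho=\frac{2\dist(\,\cdot\,,A)}{\dist(A,A'\cup B)},\qquad\alpha=(1-\rho)_+,\qquad\beta=\min\{1,(2-\rho)_+\},
$$
where $x_+=\max\{x,0\}$. Then $\alpha=1$ on $A$, and $\beta=1$ wherever $\alpha>0$. Also, $\beta$ vanishes on $A'\cup B$ and outside a bounded set. Hence the continuous map
$$
E\to E,\qquad(t,u)\mapsto\bigl(t_0+(M-t_0)\alpha(t,u),\ v+\beta(t,u)K(t,u)\bigr)
$$
has relatively compact range, and Theorem~\ref{thm:schauder} provides a fixed point $(t,u)$. We claim that $(t,u)\in A$.
\begin{itemize}
\item If $t>t_0$, then $\alpha(t,u)>0$ and so $\beta(t,u)=1$. Hence $(t,u)$ lies in $\Sigma_{[t_0,M]}\setminus A'=A$.
\item If $t=t_0$, then $u=v$. This is clear when $\beta(t,u)=0$. Otherwise $(t,u)\notin B$, and \eqref{small} gives $\|u-v\|\le\frac12\|u-v\|$.
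\end{itemize}
This proves the claim. It follows that $\alpha(t,u)=1$, i.e., $t=M$, which contradicts $A\cap B=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trivial}]
Since $u_0'=0$, the operator $L_{u_0}$ is injective and hence invertible. By the implicit function theorem, $\Sigma$ is a smooth graph over the $t$-axis near $(0,u_0)$. The part of this graph with $t\ge0$ is connected and therefore lies in $\cC^+$, which proves (i). Components are closed, so (ii) follows from \eqref{compact}. If (b) fails, then Proposition~\ref{prop:global} with $(t_0,v)=(0,u_0)$ gives (a). For $\cC^-$ replace $e$ by $-e$.
\end{proof}

It remains to treat non-trivial starting solutions.

\begin{proof}[Proof of Theorem~\ref{thm:nontrivial}]
As before, (ii) follows from \eqref{compact}, and it suffices to consider $\cC^+$. Let $Z=\{z\in X:\langle z,u_{\sigma_0}'\rangle=0\}$. By non-degeneracy,
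\begin{equation}\label{iso}
L_{u_{\sigma_0}}:Z\to\{\phi_{\sigma_0}^*\}^\perp\subset L^2\quad\text{is an isomorphism}.
\end{equation}
Since $m(\sigma_0)=0$, there is $\psi\in Z$ with $L_{u_{\sigma_0}}\psi=-\iu e$.

\medskip

\noindent
Step 1. We construct the curve $C$. For $w\in Z$, formula \eqref{expansion} gives
\begin{equation}\label{rescale}
G(t,u_\sigma+tw)=tH(t,\sigma,w),
\end{equation}
where $H:\R\times\R\times Z\to L^2$ is the smooth map
$$
H(t,\sigma,w)=L_{u_\sigma}w+\iu e-tQ_{u_\sigma}(w)-t^2|w|^2w.
$$
At $p=(0,\sigma_0,\psi)$ we have $H(p)=0$, and $\partial_wH(p)$ is the operator \eqref{iso}. By \eqref{melnikov}, $\langle H(0,\sigma,\psi),\phi_\sigma^*\rangle=-m(\sigma)$ for all $\sigma$. Differentiating this at $\sigma_0$ and using $H(p)=0$, we find
$$
\langle\partial_\sigma H(p),\phi_{\sigma_0}^*\rangle=-m'(\sigma_0)\neq0.
$$
Thus $\partial_{(\sigma,w)}H:\R\times Z\to L^2$ is invertible at $p$, and hence near $p$. By the implicit function theorem, the zeros of $H$ near $p$ form a smooth curve $(t,\sigma(t),w(t))$, $|t|<\delta$. Put $u(t)=u_{\sigma(t)}+tw(t)$. The curve $C(t)=(t,u(t))$, $0\le t<\delta$, lies in $\Sigma$ and starts on $S$, so it lies in $\cC^+$.

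Differentiating \eqref{rescale} with respect to $(\sigma,w)$ yields
$$
L_{u(t)}\bigl(tz-au_{\sigma(t)}'\bigr)=t\,\partial_{(\sigma,w)}H(t,\sigma(t),w(t))[a,z],\qquad(a,z)\in\R\times Z.
$$
For $0<t<\delta$ the right-hand side takes every value in $L^2$. So $L_{u(t)}$ is surjective, and hence invertible, for these $t$.

\medskip

\noindent
Step 2. We show that $S$ and $C$ contain all nearby solutions. The map $(\sigma,z)\mapsto u_\sigma+z$ from $\R\times Z$ to $X$ has an invertible derivative at $(\sigma_0,0)$. Hence every $u$ near $u_{\sigma_0}$ can be written as $u=u_\sigma+z$, with $(\sigma,z)\to(\sigma_0,0)$ as $u\to u_{\sigma_0}$. If $(t,u)\in\Sigma_{[0,\infty)}$, then \eqref{expansion} gives
$$
L_{u_{\sigma_0}}(z-t\psi)=(L_{u_{\sigma_0}}-L_{u_\sigma})z+Q_{u_\sigma}(z)+|z|^2z.
$$
Given $\eta\in(0,\frac12]$, we conclude from \eqref{iso} that $\|z-t\psi\|\le\eta\|z\|$ once $u$ is close enough to $u_{\sigma_0}$. This implies $\|z\|\le2t\|\psi\|$ and then $\|z-t\psi\|\le2\eta t\|\psi\|$. If $t=0$, then $z=0$ and $(t,u)\in S$. If $t>0$ and $\eta$ are small, then $(t,\sigma,z/t)$ is a zero of $H$ near $p$, so that $u=u(t)$. This completes the proof of (i).

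\medskip

\noindent
Step 3. Let $\cC_*^+$ be the component of $\Sigma_{(0,\infty)}$ which contains $C((0,\delta))$. It lies in $\cC^+$, and its closure contains $(0,u_{\sigma_0})$. Assume that (b) fails. By \eqref{compact}, every sequence $(t_n,v_n)\in\cC_*^+$ with $t_n\to0$ then converges to $(0,u_{\sigma_0})$. By (i) there is therefore $t_0\in(0,\delta)$ such that $C(t_0)$ is the only point of $\cC_*^+$ with $t=t_0$. The component of $C(t_0)$ in $\Sigma_{[t_0,\infty)}$ is a subset of $\cC_*^+$, and $L_{u(t_0)}$ is invertible by Step~1. Proposition~\ref{prop:global} now gives $[t_0,\infty)\subset\pr_1(\cC_*^+)$. Since also $(0,\delta)\subset\pr_1(\cC_*^+)$, statement (a) holds.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BdR}
L.~Bengel and B.~de Rijk, \emph{Dissipative bright and dark pulses under periodic forcing}, arXiv:2608.14077 (2026).

\bibitem{BPR}
L.~Bengel, D.~Pelinovsky and W.~Reichel, \emph{Pinning in the extended Lugiato-Lefever equation}, arXiv:2302.00311 (2023).

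\bibitem{CR}
M.~G.~Crandall and P.~H.~Rabinowitz, \emph{Bifurcation from simple eigenvalues}, J. Funct. Anal. \textbf{8} (1971), 321--340.

\bibitem{GJKR}
E.~Gasmi, T.~Jahnke, M.~Kirn and W.~Reichel, \emph{Global continua of solutions to the Lugiato-Lefever model for frequency combs obtained by two-mode pumping}, Z. Angew. Math. Phys. \textbf{74} (2023), article 168; arXiv:2210.09779.

\bibitem{Ghidaglia}
J.-M.~Ghidaglia, \emph{Finite dimensional behavior for weakly damped driven Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{5} (1988), 365--405.

\bibitem{GT}
D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{GD}
A.~Granas and J.~Dugundji, \emph{Fixed Point Theory}, Springer, New York, 2003.

\bibitem{LS}
J.~Leray and J.~Schauder, \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. (3) \textbf{51} (1934), 45--78.

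\bibitem{LL}
L.~A.~Lugiato and R.~Lefever, \emph{Spatial dissipative structures in passive optical systems}, Phys. Rev. Lett. \textbf{58} (1987), 2209--2211.

\bibitem{MR}
R.~Mandel and W.~Reichel, \emph{A priori bounds and global bifurcation results for frequency combs modeled by the Lugiato-Lefever equation}, SIAM J. Appl. Math. \textbf{77} (2017), 315--345.

\bibitem{Rabinowitz}
P.~H.~Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. \textbf{7} (1971), 487--513.

\bibitem{Schaefer}
H.~Schaefer, \emph{\"Uber die Methode der a priori-Schranken}, Math. Ann. \textbf{129} (1955), 415--416.

\bibitem{SS}
E.~Solan and O.~N.~Solan, \emph{Browder's theorem through Brouwer's fixed point theorem}, arXiv:2107.02428 (2021).

\bibitem{Taheri}
H.~Taheri, A.~B.~Matsko and L.~Maleki, \emph{Optical lattice trap for Kerr solitons}, Eur. Phys. J. D \textbf{71} (2017), article 153.

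\bibitem{Whyburn}
G.~T.~Whyburn, \emph{Topological Analysis}, Princeton University Press, Princeton, 1958.

\end{thebibliography}

\end{document}
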